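\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\gr}{gr}

\title[Tropical Schubert varieties of polymatroids]{Tropical linear spaces in products of projective spaces and the graded M\"obius algebra of a polymatroid}
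\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee identified the graded M\"obius algebra of a matroid with the tropical cohomology of the closure of its augmented Bergman fan in a product of projective lines. We study the closure of an arbitrary tropical linear space in an arbitrary product of tropical projective spaces. Its integral cohomology receives a homomorphism from a graded M\"obius algebra attached to a polymatroid, and we prove that this is an isomorphism if and only if certain bipartite graphs are forests. The condition holds for every tropical linear space in a product of lines, and for the augmented Bergman fan of every polymatroid. Without it, the cohomology still decomposes over flats, but need not lie in bidegrees $(p,p)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The closure of a linear subspace of $\mathbb C^E$ in $(\PP^1)^E$ was studied by Ardila and Boocher \cite{AB}. Huh and Wang \cite{HW} showed that its cohomology ring is the graded M\"obius algebra of the associated matroid, an algebra which underlies the proofs of the top-heavy theorem \cite{HW,BHMPW}. Lee \cite{Lee} found a tropical space with this cohomology for every matroid $M$, namely the closure $Y_M$ of the augmented Bergman fan in $(\TP^1)^E$. By \cite[Theorems 1.1 and 1.2]{Lee}, the tropical cohomology of $Y_M$ vanishes outside bidegrees $(p,p)$ and is isomorphic to $\B^\bullet(M)$ as a ring.

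This construction uses one particular tropical linear space and one particular compactification. We allow any tropical linear space and any product of tropical projective spaces, and we determine exactly when the theorem persists. The matroid is replaced by a polymatroid, and its flats by the combinatorial flats of Crowley, Simpson and Wang \cite{CSW}. They modelled combinatorial flats by an algebraic variety when the polymatroid is realisable in characteristic zero. The model obtained here exists for all polymatroids.

\subsection{Results}
Fix a partition $E=E_1\sqcup\dots\sqcup E_m$ into non-empty \emph{blocks}, and put $\T=\R\cup\{\infty\}$. Let $\widehat V\subseteq\T^{0\sqcup E}$ be the tropical linear space of a valuated matroid in which $0$ is not a loop. We call
\[
L=\{x\in\T^E:(0,x)\in\widehat V\}\qquad\text{and}\qquad V=\{x\in\T^E:(\infty,x)\in\widehat V\}
\]
an \emph{affine tropical linear space} and its \emph{space at infinity}. The matroid $M$ of $V$ defines a polymatroid $P$ on $[m]$ with rank function $r(S)=r_M(E_S)$, where $E_S=\bigcup_{i\in S}E_i$. We study the closure
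\[
Y_L=\overline L\ \subseteq\ \prod_{i=1}^m\TP(0\sqcup E_i)=\TP^{|E_1|}\times\dots\times\TP^{|E_m|}.
\]

A vector $a\in\N^m$ is \emph{independent} if $a(S):=\sum_{i\in S}a_i\le r(S)$ for all $S$. It is a \emph{basis of $S$} if, in addition, it is supported on $S$ and $a(S)=r(S)$. Define
\[
\B^\bullet(P)=\frac{\Z[y_1,\dots,y_m]}{(y^a: a\text{ not independent})+(y^a-y^{a'}: a,a'\text{ bases of the same set})}.
\]
This ring has a basis indexed by the combinatorial flats of $P$, and for a matroid it is the graded M\"obius algebra (Section~\ref{sec:algebra}).

The tangent space of a facet $\sigma$ of $V$ is spanned by the indicator vectors of disjoint subsets of $E$, which we call the \emph{classes} of $\sigma$. Let $\Gamma_\sigma$ be the simple bipartite graph in which a block is joined to a class when they intersect. We call $V$ \emph{arboreal} if every $\Gamma_\sigma$ is a forest.

\begin{theorem}\label{thm:main}
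For every affine tropical linear space $L$, sending $y_i$ to the hyperplane class of the $i$-th factor defines a ring homomorphism
\[
\Psi:\B^\bullet(P)\longrightarrow\HH^{\bullet,\bullet}(Y_L;\Z).
\]
The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\HH^{p,q}(Y_L)=0$ for $p\ne q$, and $\Psi$ is an isomorphism.
\item $\Psi$ is injective.
\item $V$ is arboreal.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose that, for all $i$ with at most one exception, $V$ is invariant under the permutations of $E_i$. Then $\HH^{\bullet,\bullet}(Y_L)\simeq\B^\bullet(P)$. In particular:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The closure in $(\TP^1)^E$ of every affine tropical linear space has cohomology ring $\B^\bullet(M)$.
\item For every polymatroid $P$ and all positive integers $n_i\ge r(i)$, the closure in $\prod_i\TP^{n_i}$ of the augmented Bergman fan of $P$, as defined in \cite{EL}, has cohomology ring $\B^\bullet(P)$.
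\end{enumerate}
\end{corollary}

Lee's theorems are the case common to (a) and (b): all blocks are singletons, the valuation is trivial, and $\widehat V$ comes from the free coextension of $M$.

The next result needs no hypothesis on $L$. For a flat $F$ of $P$, let $Z_F$ be the closure of the image of the contraction $V/E_F$ in $\prod_{i\notin F}\TP(E_i)$.

\begin{theorem}\label{thm:dec}
For every affine tropical linear space $L$, there is an isomorphism
\[
\Theta:\HH^{p,q}(Y_L)\xrightarrow{\ \sim\ }\bigoplus_{F\text{ flat of }P}\HH^{p-r(F),\,q-r(F)}(Z_F).
\]
\end{theorem}

We compute the groups on the right only when $V$ is arboreal. In general they can be non-zero both for $p<q$ and for $p>q$ (Section~\ref{sec:examples}).

\subsection{Idea of the proofs}
The proof in \cite{Lee} uses Poincar\'e duality on each torus stratum and an embedding of the cohomology into an augmented Chow ring. For polymatroids the strata need not be matroidal and the embedding can fail, so we argue differently.

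We stratify $Y_L$ by the products of $Z_F$ with affine tropical linear spaces, in the manner of Bia\l ynicki-Birula \cite{BB}. The closure of each stratum is again a product, and this gives Theorem~\ref{thm:dec}. The spaces $Z_F$ are tropical counterparts of the multiview varieties of \cite{Li}.

If $V$ is arboreal, the balancing condition forces $Z_F$ to be a union of products of tropical linear spaces, and tropical convexity controls how these products overlap. The main step is to show that the cohomology of such a union is a monomial ring. We construct local bases of its sheaves of forms, and then forget one coordinate at a time. For a single linear space, these are the no-broken-circuit bases of the Orlik--Solomon algebra \cite{Bj,Zh} and the usual induction by tropical modifications \cite{JSS}. The extension to unions was suggested by the radical initial ideals of Cartwright--Sturmfels ideals \cite{CDG}.

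Conversely, a cycle in some $\Gamma_\sigma$ yields two spanning trees with different degree vectors, as in \cite{Pos}. We show that the two corresponding monomials become proportional in cohomology.

\subsection*{Outline}
Section~\ref{sec:prelim} contains background, and Section~\ref{sec:algebra} gives the basis of $\B^\bullet(P)$. Section~\ref{sec:geometry} describes $Y_L$ and the spaces $Z_F$. Section~\ref{sec:boxes} computes the cohomology of the unions just mentioned. The results above are proved in Section~\ref{sec:ring}. Sections~\ref{sec:comparison} and~\ref{sec:examples} contain comparisons with algebraic varieties and examples.

\subsection*{Conventions and notation}
Coefficients are integers. We use the minimum convention, and minima of vectors are taken coordinatewise. The \emph{support} $A_x$ of $x\in\T^A$ is the set of its finite coordinates, $\be_S$ is the indicator vector of $S$, and $\TP(A)=(\T^A\setminus\{\infty\})/\R\one$. \emph{Convex} always means tropically convex: a subset of $\TP(A)$ is convex if its preimage in $\T^A$ is closed under minima.

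\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical linear spaces}
The \emph{tropical linear space} $U\subseteq\T^A$ of a valuated matroid consists of the $x$ such that, for each valuated circuit $c$, the minimum of the $c_e+x_e$ is infinite or attained at least twice. Rank, loops and flats refer to the underlying matroid. Let $U^\circ\subseteq U$ be the set of vectors whose infinite coordinates are exactly the loops. We call the image $\PP U\subseteq\TP(A)$ a \emph{linear subspace}.

We use the following standard facts; see \cite[Theorem B]{BEZ}, \cite{Sp} and \cite[Section 3.6 and Chapter 4]{MS}.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item $U$ is the closure of $U^\circ$, and the sets $A\setminus A_x$ for $x\in U$ are the flats. There are finitely many vectors $g^k$ such that $U=\{\min_k(g^k+\lambda_k):\lambda_k\in\T\}$.
\item For $B\subseteq A$, the projection $U|B\subseteq\T^B$ and the slice $U/B=\{x_{A\setminus B}:x\in U,\ x_B=\infty\}$ are tropical linear spaces. Their matroids are the restriction and the contraction. If $B$ is independent, then $U|B=\T^B$.
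\item Each $x\in U$ has a loopless \emph{local matroid} on $A_x$. For small $u\in\R^{A_x}$, we have $x+u\in U$ if and only if all sets $\{e:u_e\ge t\}$ are flats of this matroid. We call these \emph{local flats}.
\item $U^\circ$ is a polyhedral complex of pure dimension $\rk U$. It is balanced with weights one, and every tropical cycle of that dimension supported in $U^\circ$ is a multiple of it. Along a facet, the local matroid is a direct sum of rank-one matroids, whose ground sets are the classes. Along a ridge, it has one summand of rank two, on a set $D$ with parallel classes $D_1,\dots,D_k$, $k\ge3$, and the other summands have rank one. The ridge lies in $k$ facets. The $l$-th one leaves it in the direction $\be_{D_l}$ and splits $D$ into the classes $D_l$ and $D\setminus D_l$.
\item For generic $v\in\R^A$, let $H^a\subseteq\TP(A)$ be the linear subspace on which $\min_e(x_e-v_e)$ is attained at least $a+1$ times. It meets every non-zero effective cycle of dimension at least $a$ in a torus orbit, and it misses any prescribed polyhedral set of smaller dimension.
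\item In $\R^A$, a tropical linear space and a generic translate of another are disjoint or meet in a tropical linear space of the expected dimension. (For arbitrary underlying matroids one can use \cite{Ham}: the intersection is an effective cycle with convex support, and such a support is a tropical linear space.)
\end{enumerate}
We also use that the push-forward of an effective cycle by an integral linear map is an effective cycle.

\begin{lemma}\label{lem:ray}
If $(x',s),(x',t)\in U\subseteq\T^{A\setminus e}\times\T$ and $s<t$, then $(x',t')\in U$ for all $t'\in[s,\infty]$.
\end{lemma}
\begin{proof}
Let $c$ be a circuit with $c_e<\infty$, and put $\alpha=\min_{f\ne e}(c_f+x'_f)$. If $\alpha$ were finite and attained once, then $c_e+s=\alpha=c_e+t$. So the condition imposed by $c$ is $c_e+t'\ge\alpha$, and it holds for $t'=s$.
\end{proof}

\begin{lemma}\label{lem:union}
A convex finite union of linear subspaces of $\TP(A)$ equals one of them.
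\end{lemma}
\begin{proof}
Let $W\subseteq\T^A$ be the corresponding union, and let $U$ be a member of largest rank. Suppose that $x\in W\setminus U$. After a translation, some valuated circuit of $U$ is zero on its support $C$, and $x_C$ has a finite minimum attained at a single element $e$. Extend $C\setminus e$ to a basis $B$. The conditions
\[
u_f-u_e<x_f-x_e\quad(f\in B),\qquad u_f>u_e\quad(f\in C\setminus e)
\]
define a non-empty open subset of $\R^{B\cup e}$. For such a $u$, choose $v\in U$ with $v_B=u_B$. The circuit forces $v_e>u_e$, so $\min(v,x+u_e-x_e)\in W$ projects to $u$. Hence $\dim W>\rk U$, a contradiction.
\end{proof}

\subsection{Tropical cohomology}\label{sec:tropcoh}
A \emph{polyhedral subset} $Y$ of a product of tropical projective spaces is a finite union of closures of rational polyhedra lying in torus orbits. If the closure of a polyhedron meets another orbit, the intersection is the projection of the polyhedron to that orbit \cite[Lemma 3.9]{OR}.

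The sheaf of algebras $\Omega_Y=\bigoplus_p\Omega^p_Y$ is generated by the forms $d(x_e-x_f)$, each defined where its two coordinates are finite. Its stalk at a point $z$ of an orbit $O$ consists of the constant integral forms on $O$, modulo those vanishing on every polyhedron in $Y\cap O$ through $z$. The stalk is zero for $z\notin Y$. We put $\HH^{p,q}(Y)=\HH^q(Y,\Omega_Y^p)$, as in \cite{GS}. Tensoring with $\R$ gives the groups of \cite{IKMZ,Lee}.

We have $\Omega_Y^p=0$ for $p>\dim Y$. The restriction of $\Omega_Y$ to a locally closed union of orbits depends only on the part of $Y$ in that union. Forms pull back under coordinate projections, and restrict surjectively to polyhedral subsets. Moreover $\Omega_{Y\times Y'}=\Omega_Y\boxtimes\Omega_{Y'}$. The stalks are free, so the K\"unneth formula applies to cohomology with compact supports.

The \emph{hyperplane class} $y\in\HH^{1,1}(\TP(A))$ is given by the \v Cech cocycle $d(x_e-x_f)$. It is compatible with coordinate inclusions, and with coordinate projections where these are defined. We have
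\[
\HH^{\bullet,\bullet}\Big(\prod\nolimits_i\TP(A_i)\Big)=\Z[y_1,\dots,y_m]/(y_1^{|A_1|},\dots,y_m^{|A_m|}).
\]
For $e\in A$, the class $y$ lifts to a class $\delta_e$ with support in $\{x_e=\infty\}$. On any affine chart $x_f=0$, this lift is the pullback by $x_e$ of the coboundary of $dt$ in $\HH^1_{\{\infty\}}(\T,\Omega^1)$.

\section{The graded M\"obius algebra of a polymatroid}\label{sec:algebra}
A \emph{flat} of $P$ is a set $F\subseteq[m]$ with $r(F\cup i)>r(F)$ for all $i\notin F$.

\begin{definition}
A \emph{combinatorial flat} is a pair $(F,b)$, where $F$ is a flat and $b\in\N^{[m]\setminus F}$ satisfies
\begin{equation}\label{eq:strict}
b(S)<r(F\cup S)-r(F)\qquad\text{for all non-empty }S\subseteq[m]\setminus F.
\end{equation}
Its \emph{rank} is $r(F)+\sum_i b_i$. We put $y_{F,b}=y^{a+b}\in\B^\bullet(P)$, where $a$ is any basis of $F$.
\end{definition}

In the notation of \cite{CSW}, this is the multiset with entries $|E_i|$ for $i\in F$ and $b_i$ for $i\notin F$.

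\begin{proposition}\label{prop:basis}
The elements $y_{F,b}$ form a $\Z$-basis of $\B^\bullet(P)$.
\end{proposition}
\begin{proof}
Let $a$ be independent. By submodularity, the sets $S$ with $a(S)=r(S)$ are closed under unions. The largest one is a flat $F$, and the restriction $b$ of $a$ to its complement satisfies \eqref{eq:strict}. Call $(F,b)$ the \emph{span} of $a$. Then $y^a=y_{F,b}$, so the given elements generate.

Let $a$ be a basis of $S$ and let $c\in\N^m$. Then $a+c$ is independent if and only if $c(R)\le r(S\cup R)-r(S)$ for all $R$. Necessity is clear, and sufficiency follows from $a(R)\le r(S\cap R)$ and submodularity. When $a+c$ is independent, the flat in its span contains $S$, so the span depends only on $S$ and $c$. Consider the linear map that sends an independent monomial to the formal symbol of its span, and every other monomial to zero. We have shown that it vanishes on the defining ideal. It sends $y_{F,b}$ to the symbol of $(F,b)$, which proves independence.
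\end{proof}

If $P$ is a matroid, then \eqref{eq:strict} forces $b=0$. The product $y_Fy_G$ is then $y_{F\vee G}$ if the ranks add, and zero otherwise.

\section{Geometry and stratification of $Y_L$}\label{sec:geometry}
In this section, $U\subseteq\T^E$ is a tropical linear space in which no block consists of loops. Let
\[
\rho=(\rho_i):U^\circ\longrightarrow\prod_i\TP(E_i)
\]
be the natural map, and let $Z(U)$ be the closure of its image. For $S\neq\varnothing$, the projection of $Z(U)$ to the factors in $S$ is $Z(U|E_S)$, and
\begin{equation}\label{eq:dim}
\dim Z(U|E_S)<\rk(U|E_S).
\end{equation}
A set $F$ is a flat of $P$ exactly when no block of $V/E_F$ consists of loops. In that case $Z_F=Z(V/E_F)$. The space $Z_{[m]}$ is a point.

\subsection{Stratification by flats}
For $S\subseteq[m]$, let $L_S$ be the projection of $L$ to $\T^{E_S}$. It is an affine tropical linear space of dimension $r(S)$, with $V|E_S$ at infinity. Write $Y_S=Y_{L_S}$. The ambient space of $Y_L$ is the disjoint union of the sets
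\[
X_F=\T^{E_F}\times\prod_{i\notin F}\TP(E_i),\qquad F\subseteq[m].
\]

\begin{proposition}\label{prop:strata}
If $F$ is a flat, then $Y_L\cap X_F=L_F\times Z_F$, and its closure is $Y_F\times Z_F$. Otherwise $Y_L\cap X_F$ is empty.
\end{proposition}
\begin{proof}
Let $F$ be a flat. Take $x\in L$ and $u\in(V/E_F)^\circ$, and extend $u$ by $\infty$ on $E_F$. The points $\min(x,u-t)$ lie in $L$ and tend to $(x_{E_F},\rho(u))$ as $t\to\infty$. Hence $L_F\times Z_F\subseteq Y_L$.

Conversely, suppose that $x^k\in L$ tends to $(x,z)\in X_F$. Then $x\in L_F$, because $L_F$ is closed. Write $(0,x^k)$ as a minimum of translates of the generators of $\widehat V$, and let $u^k$ be the minimum of those terms that are infinite on $0\sqcup E_F$. Every other term has a finite coordinate in $0\sqcup E_F$, which is bounded below independently of $k$. As there are finitely many generators, all coordinates of these terms are bounded below by a constant $\kappa$. Thus $\min(x^k_e,\kappa)=\min(u^k_e,\kappa)$ for all $e\in E$.

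For $i\notin F$ we have $\min x^k_{E_i}\to-\infty$. So $u^k_{E_i}\ne\infty$ for large $k$, and its class in $\TP(E_i)$ tends to $z_i$. Since $u^k$ defines a vector of $V/E_F$, the set $F$ is a flat and $z\in Z_F$.
\end{proof}

The first paragraph of the proof, applied to $U$, also gives
\begin{equation}\label{eq:product}
Z(U|E_F)\times Z(U/E_F)\subseteq Z(U)
\end{equation}
for every flat $F$ of the polymatroid of $U$.

\subsection{Convexity}
A \emph{linear box} is a product $\Lambda=\prod_i\Lambda_i$ of non-empty linear subspaces $\Lambda_i\subseteq\TP(E_i)$.

\begin{definition}
A finite family $\cZ$ of linear boxes is \emph{directed} if, for every $i$ and all convex sets $K_j\subseteq\TP(E_j)$, $j\ne i$, the set
\[
\{\Lambda_i:\Lambda\in\cZ,\ \Lambda_j\cap K_j\ne\varnothing\text{ for all }j\ne i\}
\]
is empty or has a largest element under inclusion.
\end{definition}

\begin{lemma}\label{lem:connected}
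If $K_1,\dots,K_m$ are convex, then $Z(U)\cap\prod_iK_i$ is connected or empty. Any finite family of linear boxes with union $Z(U)$ is directed.
\end{lemma}
\begin{proof}
Let $z=\lim\rho(x^k)$ and $z'=\lim\rho(x'^k)$ be points of $Z(U)$. The image under $\rho$ of the tropical segment from $x^k$ to $x'^k$ is compact and connected. It lies in $Z(U)$ and in the product of the tropical segments $[\rho_i(x^k),\rho_i(x'^k)]$. A Hausdorff limit of a subsequence of these images is a connected subset of $Z(U)\cap\prod_i[z_i,z_i']$ containing $z$ and $z'$. This proves the first assertion.

Each $[z_i,z_i']$ is a point or an arc with ends $z_i,z_i'$, so this connected set projects onto it. Hence the $i$-th projection of $Z(U)\cap(\TP(E_i)\times\prod_{j\ne i}K_j)$ is convex. This projection is the union of the spaces $\Lambda_i$ in the definition, and Lemma~\ref{lem:union} applies.
\end{proof}

\subsection{Arboreal linear spaces}
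Every restriction or contraction of an arboreal space is arboreal. Indeed, by (L1) and the description of closures of polyhedra, each of its facets is covered by coordinate projections of the original facets. Its graph is therefore a subgraph of one of the original graphs.

Let $\sigma$ be a facet of $U$, and let $\Gamma$ be a connected component of $\Gamma_\sigma$, with set of blocks $S$. We ignore the coordinates of loops, so that $\be_{E_S}$ is tangent to $\sigma$. Call $(\sigma,\Gamma)$ \emph{terminal} if $-\be_{E_S}$ lies in the recession cone of $\sigma$.

\begin{lemma}\label{lem:slide}
Let $U$ be arbitrary.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any $(\sigma,\Gamma)$, the set $\rho(\sigma)$ is covered by sets $\rho(\sigma')$, where $(\sigma',\Gamma')$ is terminal and $\Gamma'$ contains a copy of $\Gamma$.
\item If $(\sigma,\Gamma)$ is terminal, then $F=[m]\setminus S$ is a flat, $U/E_F$ has a facet with graph $\Gamma$, and $\rho(\sigma)\subseteq Z(U|E_F)\times Z(U/E_F)$.
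\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $(\sigma,\Gamma)$ is not terminal. Move a point of $\sigma$ in the direction $-\be_{E_S}$. Its image under $\rho$ does not change, and it reaches a ridge at which $\be_{E_S}$ points into $\sigma$. In the notation of (L4), let $\sigma$ be the first facet at this ridge. Then $D_1\subseteq E_S$, while $D\setminus D_1$ is disjoint from $E_S$. The second facet has the class $D\setminus D_2\supseteq D_1\cup D_3$, and it has the same classes as $\sigma$ outside $D$. Its graph therefore has a component containing a copy of $\Gamma$ and at least one more block. We conclude by descending induction on $|S|$.

(b) For $x\in\sigma$, the limit of $x+t\be_{E_F}$ shows that $x_{E_S}\in U/E_F$. Hence $F$ is a flat, $x_{E_S}\in(U/E_F)^\circ$, and the inclusion holds. At most $\rk(U|E_F)$ classes lie in $E_F$, so at least $\rk(U/E_F)$ lie in $E_S$. The projection of $\sigma$ thus has full dimension in $(U/E_F)^\circ$.
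\end{proof}

\begin{proposition}\label{prop:boxes}
If $U$ is arboreal, then $Z(U)$ is the union of a directed family of linear boxes.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:connected}, it suffices to write $Z(U)$ as a finite union of linear boxes. We delete the loops and use induction on $m$. The products in \eqref{eq:product} with $\varnothing\ne F\ne[m]$ are such unions by induction. By Lemma~\ref{lem:slide}, it remains to treat the facets $\sigma$ for which $\Gamma_\sigma$ is a tree. These are the facets on which $\rho$ is injective modulo $\one$. Their images form the support of the effective cycle $c=\rho_*(U^\circ/\R\one)$ in $\prod_iN_i$, where $N_i=\R^{E_i}/\R\one$.

Let $a_i+1$ be the degree of the $i$-th block in the tree $\Gamma_\sigma$. Then $\dim\rho_i(\sigma)=a_i$, and counting edges gives $\sum_i a_i=\rk U-1=\dim\rho(\sigma)$. So the affine span of $\rho(\sigma)$ is a product of affine spaces of dimensions $a_i$. Call $a$ its \emph{type}. Its volume polyvector lies in the summand $\bigotimes_i\bigwedge^{a_i}N_i$ of $\bigwedge(\bigoplus_iN_i)$. Balancing says that the weighted oriented volume polyvectors around a ridge sum to zero. Hence the part $c_a$ of $c$ of type $a$ is itself a cycle. We show that its support, if non-empty, is a product of tropical linear spaces.

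Subdivide each $N_i$ so that the $i$-th factors of the affine spans above are subcomplexes. Consider an open product cell $\tau_1\times\dots\times\tau_m$ with $\dim\tau_i=a_i$. Near any of its points, $c_a$ is supported in its affine span. So $c_a$ has a constant weight $c_a(\tau_1,\dots,\tau_m)\ge0$ on this cell. By balancing, fixing all arguments but the $i$-th gives an effective $a_i$-cycle in $N_i$. Call it an \emph{$i$-slice}.

Fix $i$, and choose generic subspaces $H^{a_j}\subseteq\TP(E_j)$ for $j\ne i$. By (L6) and (L2),
\[
\Lambda_i^\circ=\rho_i\Big(U^\circ\cap\bigcap_{j\ne i}\rho_j^{-1}(H^{a_j})\Big)
\]
has closure a linear subspace $\Lambda_i$ of dimension at most $a_i$. Suppose that $c_a(\tau_1,\dots,\tau_m)>0$. Applying (L5) to slices, we can replace the $\tau_j$ with $j\neq i$, one at a time, by cells meeting $H^{a_j}$ while keeping the weight positive. Hence $\tau_i\subseteq\Lambda_i$. By (L4), every non-zero $i$-slice has support $\Lambda_i\cap N_i$. This holds for each $i$, so the closure of the support of $c_a$ is $\prod_i\Lambda_i$.
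\end{proof}

\section{Cohomology of directed unions}\label{sec:boxes}
For a family $\cZ$ of linear boxes, put
\[
\Delta(\cZ)=\{a\in\N^m:\text{some }\Lambda\in\cZ\text{ has }\dim\Lambda_i\ge a_i\text{ for all }i\}.
\]

\begin{theorem}\label{thm:boxes}
Let $Z$ be the union of a directed family $\cZ$. The monomials $y^a$ with $a\in\Delta(\cZ)$ form a basis of $\HH^{\bullet,\bullet}(Z)$, and all other monomials vanish.
\end{theorem}

\subsection{Local bases of forms}
Identify $E$ with a set of positive integers, and order its subsets $T$ by the value of $\sum_{t\in T}2^t$. We first consider one block $A$, a point $x\in\TP(A)$, and a linear subspace $\Lambda\subseteq\TP(A)$. For $T=\{t_0<\dots<t_p\}\subseteq A_x$, put
\[
\omega_T=\bigwedge_{j=1}^p d(x_{t_j}-x_{t_0}).
\]
These forms span $\Omega_{\Lambda,x}$. Let $s=\min A_x$. If $t_0\ne s$, expanding in the forms $d(x_t-x_s)$ writes $\omega_T$ as a combination of the $\omega_{T'}$ with $T'<T$. If $t_0=s$, a \emph{$T$-form} is a form
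\[
\eta=\bigwedge_{j=1}^p d(x_{t_j}-x_{s_j}),\qquad s_j\in A_x,\quad s_j<t_j.
\]
The same expansion shows that $\eta$ equals $\omega_T$ plus such lower terms.

\begin{definition}
The set $T$ is \emph{standard} for $\Lambda$ at $x$ if $x\in\Lambda$ and there is a chain of local flats $A_x=G_0\supset\dots\supset G_p$ with $\min G_k=t_k$ for all $k$.
\end{definition}

By (L3), a standard set stays standard when $\Lambda$ is enlarged.

\begin{lemma}\label{lem:local}
Assume that $t_0=\min A_x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $T$ is standard, some homomorphism $\Omega_{\Lambda,x}\to\Z$ sends $\omega_T$ to $1$ and all $\omega_{T'}$ with $T'<T$ to $0$.
\item If $T$ is not standard, some $T$-form vanishes in $\Omega_{\Lambda,x}$.
\item Let $\Lambda$ range over a finite set of linear subspaces, and let $\eta$ be a $T$-form. There is a convex set meeting exactly those $\Lambda$ for which $T$ is standard at $x$. There is also a convex set meeting exactly those for which $\eta\ne0$ in $\Omega_{\Lambda,x}$.
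\end{enumerate}
\end{lemma}
\begin{proof}
(a) Evaluate $p$-forms on $\be_{G_1}\wedge\dots\wedge\be_{G_p}$, and send forms of other degrees to zero. For $T'=\{t'_0<\dots<t'_p\}$, the value on $\omega_{T'}$ is the determinant of the incidence matrix $([t_j'\in G_k])_{0\le j,k\le p}$. This matrix is unitriangular if $T'=T$. If $T'<T$, then $t_j'<t_j$ for some $j$. None of $t'_0,\dots,t'_j$ then lies in any of $G_j,\dots,G_p$, so the determinant vanishes.

(b) We may assume that $x\in\Lambda$. For some $k\ge1$, the closure of $\{t_k,\dots,t_p\}$ in the local matroid contains an element $s'<t_k$, since otherwise these closures would form the required chain. The set $\{s',t_k,\dots,t_p\}$ is dependent, so $\bigwedge_{j\ge k}d(x_{t_j}-x_{s'})$ vanishes on the local fan by (L2). Take $s_j=s'$ for $j\ge k$ and $s_j=t_0$ for $j<k$.

(c) Work in a small convex neighbourhood of $x$ in its orbit, in which each $\Lambda$ is empty or agrees with its local fan. For the first set, fix a small $\epsilon>0$ and take the points $x+u$ with
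\[
u_{t_k}=k\epsilon,\qquad 0\le u_t\le k\epsilon\quad\text{for }t\in A_x,\ t_k\le t<t_{k+1},
\]
where $0\le k\le p$ and $t_{p+1}=\infty$. Such a point of $\Lambda$ gives the chain $G_k=\{u\ge k\epsilon\}$. Conversely, a chain gives the point $u=\epsilon\sum_{k\ge1}\be_{G_k}$.

For the second set, let $\ell(u)=(u_{t_j}-u_{s_j})_j\in\R^p$. If $\eta=0$ in $\Omega_{\Lambda,x}$, the image of the local fan under $\ell$ is empty or has dimension less than $p$. Otherwise, adding coordinates to $\ell$ gives an integral linear map that is a real isomorphism on the span of some facet. The push-forward of the fan is then a non-zero cycle of full dimension, so $\ell$ maps the fan onto $\R^p$. The fibre of $\ell$ over a small generic point, intersected with our neighbourhood, is the required set.

Both sets are defined by bounds on differences of coordinates, so they are convex.
\end{proof}

Now let $T\subseteq E$ meet every block. Put $T_i=T\cap E_i$ and $\omega_T=\bigwedge_i\omega_{T_i}$. This form is defined on the open set where the coordinates in $T$ are finite. Filter $\Omega_Z$ by the subsheaves of groups generated by $\{\omega_{T'}:T'\le T\}$. Let $\St_T(\cZ)$ be the set of $z$ such that, for some $\Lambda\in\cZ$, each $T_i$ is standard for $\Lambda_i$ at $z_i$.

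\begin{proposition}\label{prop:graded}
If $\cZ$ is directed, then $\St_T(\cZ)$ is locally closed, and $\gr_T\Omega_Z$ is the constant sheaf $\Z$ on it, generated by $\omega_T$ and extended by zero.
\end{proposition}
\begin{proof}
The sheaf $\gr_T\Omega_Z$ is generated by one section on an open set, so it suffices to compute its stalks there. If $z\in\St_T(\cZ)$, the tensor product of the homomorphisms in Lemma~\ref{lem:local}(a) shows that the stalk is $\Z$.

Let $z\notin\St_T(\cZ)$. We must express $\omega_T$ by lower terms. We may assume that each $T_i$ contains the least element of the support of $z_i$. We choose $T_i$-forms $\eta_i$ successively, so that for each $k=0,\dots,m$:
\begin{quote}
no $\Lambda\in\cZ$ has $\eta_j\ne0$ in $\Omega_{\Lambda_j,z_j}$ for all $j\le k$ and $T_j$ standard for $\Lambda_j$ at $z_j$ for all $j>k$.
\end{quote}
For $k=0$ this is our assumption. Given $\eta_1,\dots,\eta_{k-1}$, consider the boxes that satisfy the stated conditions for all $j\ne k$. If there are none, choose $\eta_k$ arbitrarily. Otherwise Lemma~\ref{lem:local}(c) and directedness show that one of their $k$-th factors contains all the others. By the statement for $k-1$, the set $T_k$ is not standard for this factor. Lemma~\ref{lem:local}(b) gives a form $\eta_k$ vanishing on it, and hence on the others.

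For $k=m$, the statement shows that $\bigwedge_i\eta_i$ vanishes at $z$ on every box, and thus in $\Omega_{Z,z}$. This form equals $\omega_T$ plus lower terms.
\end{proof}

\subsection{Forgetting a coordinate}
Let $A$ be a block with at least two elements, and let $e=\max A$. Let $o\in\TP(A)$ be the point with support $\{e\}$, and let $\pi:\TP(A)\setminus o\to\TP(A\setminus e)$ be the projection. Choosing a representative of $x'\in\TP(A\setminus e)$ identifies its fibre with $\T$. A linear subspace contains $o$ exactly when $e$ is a coloop. In that case it contains every fibre that it meets, by convexity and Lemma~\ref{lem:ray}.

\begin{lemma}\label{lem:fibre}
Suppose that $o\notin\Lambda$, and let $J$ be the set of $t\in\T$ such that $T$ is standard for $\Lambda$ at $(x',t)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $e\notin T$, then $J$ is a point or a compact interval when $T$ is standard for $\pi(\Lambda)$ at $x'$, and is empty otherwise.
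\item If $e\in T$, then $J$ is empty or has the form $[t,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Lambda=\PP U$, $U'=U|(A\setminus e)$ and $U''=U/e$. We may assume that $x'\in U'$. Since $o\notin\Lambda$, the fibre of $U$ over $x'$ has a least element $\phi(x')\in\T$. By Lemma~\ref{lem:ray}, this fibre is $[\phi(x'),\infty]$ if $x'\in U''$, and a point otherwise. The function $\phi$ commutes with adding constants, and it is monotone because $U$ is closed under minima. On each orbit it is therefore identically infinite, or finite and continuous. In particular, $U$ agrees with $U''\times\R$ near $(x',t)$ in its orbit when $\phi(x')<t<\infty$.

(a) Removing $e$ from a chain of local flats shows that $J$ is empty unless $T$ is standard for $\pi(\Lambda)$ at $x'$. Assume that it is, with chain $(G_k)$. If $\phi(x')=\infty$, then $U'=U''$ on the orbit of $x'$, and $J=\{\infty\}$. Otherwise, lift $x'+\epsilon\sum_{k\ge1}\be_{G_k}$ to the graph of $\phi$. By (L3), this gives a chain of local flats at $(x',\phi(x'))$ whose terms are $G_k$ or $G_k\cup e$. So $\phi(x')\in J$. A point $t>\phi(x')$ lies in $J$ exactly when $T$ is standard for $\PP U''$ at $x'$. Thus $J$ is $\{\phi(x')\}$ or $[\phi(x'),\infty]$.

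(b) Clearly $\infty\notin J$. Let $t\in J$, with chain $(G_k)$. Then $p\ge1$ and $G_p=\{e\}$. For small $\epsilon\ge0$, the point $w=x'+\epsilon\be_{G_k\setminus e}$ has more than one lift to $U$, so it lies in $U''$. Moreover $\phi(w)\le\phi(x')+\epsilon$. Hence $G_k$ is a local flat at $(x',s)$ for every finite $s\ge\phi(x')$, and $J=[\phi(x'),\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
We use induction on $|E|$, and then on $|\cZ|$. The result is known if $\cZ$ is empty or consists of the whole ambient space. Otherwise, some factor $\Lambda_i$ of some box misses a coordinate point $o$, since the coordinate points have convex hull $\TP(E_i)$. Order $E$ so that the corresponding element $e\in E_i$ is the largest.

Let $\cZ_o\subsetneq\cZ$ consist of the boxes whose $i$-th factor contains $o$. Let $\pi$ forget the coordinate $e$, and let $\cZ'$ and $\cZ_o'$ consist of the non-empty images of the boxes in $\cZ$ and $\cZ_o$. Denote the three unions by $Z_o$, $Z'$ and $Z_o'$.

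\smallskip
\emph{Step 1: the three families are directed.}
For $\cZ_o$, the condition at the index $i$ is immediate. For the other indices, let $K\subseteq\TP(E_i)$ be convex. Put $\widetilde K=\{o\}$ if $o\in K$, and otherwise put
\[
\widetilde K=\{(x',t):x'\in\pi(K),\ t<\min x'-R\},\qquad R\gg0.
\]
This convex set meets the $i$-th factor of a box in $\cZ$ exactly when that factor contains $o$ and meets $K$. So $\cZ_o$ inherits directedness from $\cZ$. The projected families are directed because $\pi$ preserves inclusions, and preimages of convex sets are convex.

\smallskip
\emph{Step 2: comparison of relative cohomology.}
Put
\[
\cI=\ker(\Omega_Z\to\Omega_{Z_o}),\qquad \cI'=\ker(\Omega_{Z'}\to\Omega_{Z'_o}).
\]
The sheaf $\cI$ is supported on the union $W$ of the boxes outside $\cZ_o$. The set $W$ is compact and $\pi$ is defined near it. We claim that pullback gives an isomorphism
\begin{equation}\label{eq:relative}
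\HH^\bullet(Z',\cI')\simeq\HH^\bullet(Z,\cI).
\end{equation}
Give $\cI$ and $\cI'$ the induced filtrations, with $\gr_T\cI'=0$ when $e\in T$. Pullback respects them. By Proposition~\ref{prop:graded}, the graded pieces are the constant sheaves, extended by zero, on
\[
Q_T=\St_T(\cZ)\setminus\St_T(\cZ_o)\qquad\text{and}\qquad Q_T'=\St_T(\cZ')\setminus\St_T(\cZ_o'),
\]
where $Q_T'=\varnothing$ if $e\in T$.

Fix a point $z'$, and consider the boxes in $\cZ$ for which $T_j$ is standard at $z_j'$ for every $j\ne i$. If there are any, their $i$-th factors have a largest member $\Lambda_i$, by Lemma~\ref{lem:local}(c). If there are none, or if $o\in\Lambda_i$, then $z'\notin Q_T'$ and the fibre of $Q_T$ over $z'$ is empty. If $o\notin\Lambda_i$, none of these boxes lies in $\cZ_o$. The fibre of $Q_T$ is then the set $J$ of Lemma~\ref{lem:fibre} for $\Lambda_i$ and $T_i$. Moreover, $z'\in Q_T'$ exactly when $e\notin T$ and $T_i$ is standard for $\pi(\Lambda_i)$ at $z'_i$.

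So the fibres of $Q_T$ over $Q_T'$ are points or compact intervals, and $\omega_T$ generates their cohomology. The other fibres are empty or half-open intervals, which have no cohomology with compact supports. By proper base change for $\pi|_W$, the map $\gr_T\cI'\to R\pi_*\gr_T\cI$ is an isomorphism. This proves \eqref{eq:relative}.

\smallskip
\emph{Step 3: counting.}
We have
\begin{equation}\label{eq:count}
\Delta(\cZ)\setminus\Delta(\cZ_o)=\Delta(\cZ')\setminus\Delta(\cZ_o').
\end{equation}
Indeed, fix $a$ and consider the boxes with $\dim\Lambda_j\ge a_j$ for all $j\ne i$. If there are any, their $i$-th factors have a largest member $\Lambda_i$, by (L5). If there are none, or if $o\in\Lambda_i$, then $a$ belongs to neither side. Otherwise $e$ is not a coloop of $\Lambda_i$, and membership of either side means that $a_i\le\dim\Lambda_i=\dim\pi(\Lambda_i)$.

By induction, the cohomology rings of $Z_o$ and $Z_o'$ are generated by the $y_j$. The restriction maps from $Z$ and $Z'$ are therefore surjective, and both long exact sequences break into short ones. By \eqref{eq:relative} and \eqref{eq:count}, $\HH^{\bullet,\bullet}(Z)$ is free of rank $|\Delta(\cZ)|$.

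If $|\cZ|=1$, then $\cZ_o$ is empty and \eqref{eq:relative} is a ring isomorphism preserving the $y_j$, so we are done. Otherwise the theorem is known for each box. For $a\in\Delta(\cZ)$, restrict classes to a box with dimensions at least $a$ and take the coefficient of $y^a$. This functional is $1$ on $y^a$ and $0$ on every other monomial. Together, these functionals give a surjection $\HH^{\bullet,\bullet}(Z)\to\Z^{\Delta(\cZ)}$. It is an isomorphism, as the source is free of the same rank. Both assertions follow.
\end{proof}

\section{The cohomology ring of $Y_L$}\label{sec:ring}
Let $d=\dim L=r([m])$.

\begin{lemma}\label{lem:degree}
The group $\HH_c^{p,q}(L)$ is $\Z$ for $p=q=d$ and zero otherwise, and $\HH^{d,q}(Y_L)=\HH_c^{d,q}(L)$. There is a generator $g_L$ of $\HH^{d,d}(Y_L)$ such that $y^a=g_L$ for every basis $a$ of $[m]$.
\end{lemma}
\begin{proof}
We have $L=\PP\widehat V\setminus\PP V$. By Theorem~\ref{thm:boxes}, these two linear subspaces have cohomology $\Z[y]/(y^{d+1})$ and $\Z[y]/(y^d)$. This computes $\HH_c^{p,q}(L)$. Let $g_L$ be the generator that maps to $y^d$. The boundary $Y_L\setminus L$ has dimension less than $d$, by Proposition~\ref{prop:strata} and \eqref{eq:dim}. So $\Omega^d_{Y_L}$ vanishes there, and $\HH^{d,q}(Y_L)=\HH_c^{d,q}(L)$.

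Let $a$ be a basis. By Rado's theorem on independent transversals \cite[Section 11.2]{Ox}, $M$ has a basis $I$ with $|I\cap E_i|=a_i$. The compact set $Q=\PP\widehat V\cap\{x_I=\infty\}$ lies in $L$, since $I$ spans $M$. It also equals the locus in $Y_L$ where the homogeneous coordinates indexed by $I$ are infinite. Indeed, a sequence in $L$ converging to that locus has a subsequence converging in $\PP\widehat V$, and its limit lies in $Q$.

The product $\prod_{e\in I}\delta_e$ lifts $y^a$ on $Y_L$, and $y^d$ on $\PP\widehat V$, to classes with support in $Q$. By the local description of $\delta_e$, the two lifts agree on the common open set $L$. By excision, they come from one class in $\HH_c^{d,d}(L)$, and this class is $g_L$.
\end{proof}

If $a(S)>r(S)$, then $\prod_{i\in S}y_i^{a_i}$ vanishes on $Y_S$ for dimension reasons. Any two bases of $S$ give the same class on $Y_S$, by Lemma~\ref{lem:degree}. Pulling back to $Y_L$, we see that $\Psi$ is well defined. Every independent vector is bounded above by a basis of $[m]$, so
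\begin{equation}\label{eq:nonzero}
\Psi(y_{F,b})\ne0\quad\text{for every combinatorial flat }(F,b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Restricting forms to $Y_F\times Z_F$ and projecting to one summand gives a map of sheaves
\[
\Omega_{Y_L}^p\longrightarrow\bigoplus_F\Omega_{Y_F}^{r(F)}\boxtimes\Omega_{Z_F}^{p-r(F)}.
\]
The term indexed by $F$ has zero stalks outside the stratum $L_F\times Z_F$. On that stratum, the map is the projection from $\bigoplus_k\Omega^k_{L_F}\boxtimes\Omega_{Z_F}^{p-k}$ to the term with $k=r(F)$. The other terms have no cohomology with compact supports, by Lemma~\ref{lem:degree} and the K\"unneth formula. So the map induces an isomorphism on the compactly supported cohomology of each stratum. Adding one stratum at a time and using the five lemma, it induces an isomorphism on the cohomology of $Y_L$.

By the K\"unneth formula again, $\beta\mapsto g_{L_F}\times\beta$ identifies $\HH^{p-r(F),q-r(F)}(Z_F)$ with the $q$-th cohomology of the term indexed by $F$. This defines $\Theta=(\Theta_F)_F$.
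\end{proof}

\begin{lemma}\label{lem:diagonal}
The class $\Theta_G\Psi(y_{F,b})$ equals $y^b\in\HH^{\bullet,\bullet}(Z_F)$ if $G=F$, and is zero otherwise. Moreover, $y^b\ne0$ on $Z_F$ if and only if $(F,b)$ is a combinatorial flat.
\end{lemma}
\begin{proof}
If $b$ violates \eqref{eq:strict}, then $y^b=0$ on $Z_F$ by \eqref{eq:dim}. Now let $a$ be independent with span $(F,b)$. By Lemma~\ref{lem:degree}, $\Theta_G(y^a)$ equals $\prod_{i\notin G}y_i^{a_i}$ if $a(G)=r(G)$, and is zero otherwise. In the first case $G\subseteq F$. If $G\ne F$, then $a(F\setminus G)=r(F)-r(G)$, so this monomial vanishes on $Z_G$ by the first sentence. This proves the formula. Finally, $y^b\ne0$ on $Z_F$ by \eqref{eq:nonzero} and the injectivity of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is trivial.

Assume (3). Each $V/E_F$ is arboreal. By Proposition~\ref{prop:boxes} and Theorem~\ref{thm:boxes}, the non-vanishing monomials form a basis of $\HH^{\bullet,\bullet}(Z_F)$. By Proposition~\ref{prop:basis} and Lemma~\ref{lem:diagonal}, $\Theta\Psi$ maps a basis bijectively to a basis. This gives (1).

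Suppose that (3) fails. Discard the blocks consisting of loops, and apply Lemma~\ref{lem:slide} to a component containing a cycle. We obtain a flat $F$ and a facet $\sigma$ of $V/E_F$ whose graph is connected and contains a cycle. Put $n=d-r(F)-1$. Then $\dim\rho(\sigma)=n=\dim Z_F$. Choose a generic point $z\in\rho(\sigma)$, so that $Z_F$ agrees near $z$ with the affine span of $\rho(\sigma)$.

Take a spanning tree of $\Gamma_\sigma$, and let $b_i+1$ be its degree at the block $i\notin F$. Then $\sum_ib_i=n$. For a non-empty set $S$ of these blocks, the $b(S)+|S|$ edges at $S$ form a forest. Its vertices are $S$ and at most $r(F\cup S)-r(F)$ classes. Hence $(F,b)$ is a combinatorial flat. We claim that $y^b$ lies in the image of
\begin{equation}\label{eq:point}
\Z\simeq\HH^n_{\{z\}}(Z_F,\Omega^n)\longrightarrow\HH^{n,n}(Z_F).
\end{equation}

Form $A_i\subseteq E_i$ by choosing one element from each class adjacent to $i$ in the tree. Consider the closed convex set
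\[
K_i=\{x\in\TP(E_i):x_{A_i}=(z_i)_{A_i}+\lambda\one\text{ for some }\lambda\in\T\}.
\]
Its complement projects to $\TP(A_i)=\TP^{b_i}$ with one interior point removed. This punctured simplex has $\HH^{b_i,b_i}=0$, because it retracts onto its boundary and $\Omega^{b_i}$ is the extension by zero of $\Z$ from the interior. Thus $y_i^{b_i}$ lifts to a class with support in $K_i$, and $y^b$ lifts to a class with support in $Z_F\cap\prod_iK_i$.

A tangent vector $\sum_C\lambda_C\be_C$ of $\sigma$ that is constant on each $A_i$ has all $\lambda_C$ equal, since the tree is connected. So $z$ is an isolated point of $Z_F\cap\prod_iK_i$. By Lemma~\ref{lem:connected} it is the only point, and the claim follows.

Finally, extend a cycle of $\Gamma_\sigma$ to a connected spanning subgraph with no other cycle. Choose a class on the cycle, and delete either of the two edges of the cycle at that class. The resulting spanning trees have distinct vectors $b$ and $b'$. Both $y^b$ and $y^{b'}$ lie in the image of \eqref{eq:point}, so they satisfy a non-trivial linear relation. By Lemma~\ref{lem:diagonal} and Theorem~\ref{thm:dec}, so do $\Psi(y_{F,b})$ and $\Psi(y_{F,b'})$. Hence (2) fails.
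\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $V$ is invariant under the permutations of $E_i$. Let $x$ be a generic point of a facet $\sigma$, and let $e,f\in E_i$ lie in different classes, with $x_e>x_f$. Let $x'\in V$ be obtained by exchanging these two coordinates. The points $\min(x,x'+\lambda)$ with $0\le\lambda\le x_e-x_f$ form a segment in $V$, ending at $x$, along which only the coordinate $e$ varies. So $\{e\}$ is a class, and is a leaf of $\Gamma_\sigma$. All neighbours of the block $i$ but at most one are therefore leaves, and $i$ lies on no cycle. A cycle passes through at least two blocks, so $V$ is arboreal.

Part (a) is the case of singleton blocks. For (b), take $|E_i|=n_i$. The multisymmetric lift of $P$ is the matroid $M$ with
\[
r_M(A)=\min_{S\subseteq[m]}\big(r(S)+|A\setminus E_S|\big).
\]
It is invariant under permutations within blocks, and $r_M(E_S)=r(S)$; see \cite[Section 2]{CSW}. The augmented Bergman fan of $P$ has the same support as that of $M$ \cite{EL}. By \cite[Lemma 5.14]{EHL}, this support is $L\cap\R^E$, where $\widehat V$ is the linear space of the free coextension of $M$ with the trivial valuation. Then $V$ is the linear space of $M$, and it has the required symmetry.
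\end{proof}

\section{Comparison with algebraic Schubert varieties}\label{sec:comparison}
The comparison with singular cohomology in \cite[Section 7]{Lee} is made after a generic translation. This is not needed.

\begin{corollary}\label{cor:complex}
Let $\mathcal Y\subseteq(\PP^1_{\mathbb C})^E$ be the closure of any affine subspace of $\mathbb C^E$. With rational coefficients, the singular cohomology ring of $\mathcal Y$ is isomorphic to the tropical cohomology ring of its extended tropicalisation.
\end{corollary}
\begin{proof}
Let $M$ be the matroid of the parallel linear subspace. Translations extend to $(\PP^1)^E$, so the first ring is $\B^\bullet(M)\otimes\mathbb Q$ by \cite[Theorem 14]{HW}. Tropicalisation commutes with closure in a toric variety \cite[Theorem 6.2.18]{MS}, so Corollary~\ref{cor:main}(a) computes the second ring.
\end{proof}

For a sufficiently general complex realisation of a polymatroid, Crowley, Simpson and Wang take an orbit closure for the Hassett--Tschinkel action on $\prod_i\PP^{n_i}$. Its cohomology has a basis indexed by combinatorial flats and graded by rank \cite[Theorem 1.7]{CSW}. The space in Corollary~\ref{cor:main}(b) therefore has the same Betti numbers. The multiplication in \cite{CSW} involves positive constants coming from multidegrees, whereas the corresponding constants in $\B^\bullet(P)$ all equal one. We do not claim that the two rings are isomorphic.

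\section{Examples}\label{sec:examples}
Any tropical linear space $V$ can serve as $L$, by taking $\widehat V=\T\times V$.

\subsection{Two planes with the same polymatroid}
Let $|E_1|=|E_2|=2$, and let $r(S)=2$ for all $S\ne\varnothing$. The graded pieces of $\B^\bullet(P)$ have ranks $1,2,1$.

For the augmented Bergman fan, $M=U_{2,4}$ and $Z_\varnothing$ is the union of the two axes in $(\TP^1)^2$. So $Y_L$ has Betti numbers $1,2,1$, and its stratum $Z_\varnothing$ is not locally matroidal. In contrast, the closure of a general complex affine plane in $\PP^2\times\PP^2$ is isomorphic to $\PP^2$. Thus Corollary~\ref{cor:complex} does not extend to larger blocks. The class $y_1-y_2$ is non-zero on $Y_L$, although it vanishes in the augmented Chow ring of $P$, which is that of $\PP^2$.

The diagonal $L\subseteq\T^2\times\T^2$ has the same polymatroid, and its graph is a $4$-cycle. Here $Y_L=\TP^2$ and $\Psi(y_1-y_2)=0$. Adding free coordinates gives a non-arboreal example whenever two blocks have size at least two. Hence $\Psi$ is an isomorphism for all $L$ if and only if at most one factor of the ambient space has dimension greater than one.

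\subsection{A class in bidegree $(1,2)$}
Take four blocks of size two, and let
\[
L=V=\{((u_1,u_2),(u_2,u_3),(u_3,u_4),(u_4,u_1)):u\in\T^4\}.
\]
Then $Z_\varnothing\subseteq(\TP^1)^4$ is the closure of the hyperplane $z_1+z_2+z_3+z_4=0$. Its boundary consists of the orbits having at least one coordinate $+\infty$ and one coordinate $-\infty$. There are $12$, $24$ and $14$ of these, of dimensions $2$, $1$ and $0$. Writing $h^{p,q}$ for the rank of $\HH^{p,q}(Z_\varnothing)$, we get
\[
\sum_q(-1)^qh^{1,q}=-3+12\cdot2-24=-3.
\]
A global $1$-form is constant and vanishes near a vertex, so $h^{1,0}=0$. The boundary contains lines in all four coordinate directions, so $h^{1,1}\ge4$. Therefore $h^{1,2}\ge1$, and $\HH^{1,2}(Y_L)\ne0$ by Theorem~\ref{thm:dec}.

\subsection{A class in bidegree $(2,1)$}
Let $M$ be the simple matroid of rank three on $\{1,2,3,1',2',3'\}$ whose only dependent triples are $123$ and $1'2'3'$. Take the blocks $\{i,i'\}$, the trivial valuation, and $L=V$. The finite part of $Z_\varnothing$ is the fan in $\R^3$ with the eight rays $\pm\be_i$, $\pm\one$ and the twelve cones spanned by
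\[
(\be_i,\one),\qquad(-\be_i,-\one),\qquad(\be_i,-\be_j)\quad(i\ne j).
\]
The stalks of $\Omega^2$ have rank $3$ at the origin, $2$ on the rays, $1$ on the two-dimensional cones, and $0$ at infinity. Its Euler characteristic is $3-16+12=-1$. So $\HH^{2,1}(Z_\varnothing)\ne0$, and hence $\HH^{2,1}(Y_L)\ne0$.

\end{document}
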